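\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SSE}{\mathrm{SSE}}
\newcommand{\CV}{\mathrm{CVERR}}
\newcommand{\KL}{\mathrm{KL}}

\title{Traditional Cross Validation is Optimal for Trend Filtering\\ at Every Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that traditional $K$ fold cross validation, followed by a refit on all the data, tunes Trend Filtering of any order $r$ as well as an oracle does, up to a constant factor. The bound holds for every signal and every fixed $K\ge2$. It has no logarithmic factors and allows any set of candidate tuning values, including a continuum. Its only signal dependent remainder is the sum of squared $r$th differences, which cannot be dropped when the noise level is unknown. This solves, for Trend Filtering, a problem left open by Chaudhuri and Chatterjee, and it sharpens their bound for their own variant of cross validation. As consequences we obtain the minimax rate over total variation balls and the fast rate for splines of every order. For $r\ge3$ and well separated knots the fast rate is exactly parametric.
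\end{abstract}

\section{Introduction}

Trend Filtering \cite{kim,tib} fits a discrete spline whose knots are selected by an $\ell_1$ penalty. Its known risk bounds require tuning values that depend on the unknown signal and noise level. Practitioners use cross validation (CV) instead. They add up the prediction errors over $K$ folds, take the minimizing tuning value, and refit with that value on the whole data set.

The first guarantees for a cross validated version of Trend Filtering are due to Chaudhuri and Chatterjee \cite{cc}, who built on an idea of \cite{cj}. They modify the procedure. Each fold selects its own tuning value, the selected predictions are glued together, and the full data fit nearest to the glued vector is returned. Their general theorem bounds the error of this estimator by three kinds of terms: the error of the best full data fit, the errors of the best training fits, and the logarithms of the grid sizes. By bounding the training errors over particular signal classes, they recover the known rates up to logarithmic factors. They leave the traditional procedure open. This suggests the following question. \textit{\textbf{Is Trend Filtering, tuned by traditional cross validation, as accurate as optimally tuned Trend Filtering at every signal?}}

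There are two obstacles. Validation measures the training fits at held out points, whereas the reported estimator is a different fit evaluated at points it has seen. Also, a comparison at every signal needs lower bounds on the loss that match the upper bounds, and worst case rates do not supply them. We overcome both obstacles and answer the question positively.

\begin{theorem}[Informal]
Let $\hat\theta^{(\lambda)}$ be Trend Filtering of order $r$, and let $\hat\lambda$ be chosen by traditional $K$ fold CV. For every signal $\theta^*$,
\[
\E\|\hat\theta^{(\hat\lambda)}-\theta^*\|^2\le C\Big(\E\inf_{\lambda}\|\hat\theta^{(\lambda)}-\theta^*\|^2+\|D^{(r)}\theta^*\|^2\Big),
\]
where $C$ does not depend on the signal, the sample size or the noise level.
\end{theorem}

Oracle inequalities for CV are classical for linear smoothers \cite{li}. For nonlinear convex estimators, the nearest results we know besides \cite{cc,cj} are the rates for the cross validated Lasso under random design in \cite{clc}, and the inequalities of \cite{bz} for selection among finitely many estimators by Stein's unbiased risk estimate. The latter assume Gaussian noise of known variance.

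\textbf{Outline:} Section~\ref{sec:cv} describes the procedures, states the main theorem and sketches its proof. Section~\ref{sec:tf} gives the slow and fast rates. Section~\ref{sec:disc} discusses the remainder term and what is left open. Sections~\ref{sec:proof} and~\ref{sec:rateproof} contain the proofs.

\textbf{Notation:} We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$, $\|\cdot\|_1$, $|\cdot|_\infty$ for the $\ell_2$, $\ell_1$, $\ell_\infty$ norms. The restriction of $v$ to $S$ is $v_S$, and $1_Sv$ is its extension by zero. Products, absolute values and positive parts of vectors are taken entrywise. Intervals of indices consist of integers. A \emph{polynomial} is one of degree less than $r$, evaluated at integers. The positive constants $c,C$ may change from line to line. Unless we say otherwise, they depend only on the parameters $r,K,\kappa,h_0$ introduced below.

\section{Cross Validation Framework}\label{sec:cv}

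We observe $y=\theta^*+\epsilon\in\R^n$. The errors are i.i.d.\ with mean $0$ and unknown variance $\sigma^2>0$. They are subgaussian: $\E e^{t\epsilon_1}\le e^{\kappa^2\sigma^2t^2/2}$ for all real $t$. Gaussian errors have $\kappa=1$. Fix $r\ge1$ and let $D=D^{(r)}$ be given by $(D\theta)_k=\sum_{l=0}^r(-1)^{r-l}\binom rl\theta_{k+l}$ for $k\in[n-r]$. For $\lambda>0$, the Trend Filtering estimator is
\[
\hat\theta^{(\lambda)}=\arg\min_{\theta\in\R^n}\ \tfrac12\|y-\theta\|^2+\lambda\|D\theta\|_1 .
\]
The factor $n^{r-1}$ used in \cite{cc} has been absorbed into $\lambda$.

\subsection{The Cross Validation Procedures}

\begin{enumerate}
\item Fix $K\ge2$ and assume $n\ge4rK$. The folds are $I_j=\{i\in[n]:i\equiv j \bmod K\}$ for $j\in[K]$.

\item Fix a matrix $H_j$ that interpolates the $j$th fold. It leaves the coordinates outside $I_j$ unchanged. It replaces each coordinate $i\in I_j$ by a linear combination of coordinates $k\notin I_j$ with $|k-i|\le2r$. It fixes every polynomial. Let $h_0$ bound its absolute row sums. Lagrange interpolation from the $r$ nearest retained points is an example, with $h_0$ depending only on $r$.

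\item Define the completion estimator $\hat\theta^{(\lambda,I_j^c)}$ in either of two ways.
\begin{enumerate}
\item \emph{Interpolate, then optimize.} Apply Trend Filtering to $H_jy$.
\item \emph{Optimize, then interpolate.} Take a minimizer $\theta$ of $\frac12\|(y-\theta)_{I_j^c}\|^2+\lambda\|D\theta\|_1$ and return $H_j\theta$. The result does not depend on the choice of minimizer.
\end{enumerate}

\item Let $\CV_j(\lambda)=\|y_{I_j}-\hat\theta^{(\lambda,I_j^c)}_{I_j}\|^2$. Given a candidate set $\Lambda\subset(0,\infty)$, select $\hat\lambda$ by either of two rules.
\begin{enumerate}
\item \emph{Traditional rule.} Minimize $\sum_j\CV_j(\lambda)$ over $\Lambda$.
\item \emph{Rule of \cite{cc}.} Let $\hat\lambda_j$ minimize $\CV_j$ over $\Lambda$, and let $\tilde\theta$ agree with $\hat\theta^{(\hat\lambda_j,I_j^c)}$ on $I_j$. Minimize $\|\hat\theta^{(\lambda)}-\tilde\theta\|$ over $\Lambda$.
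\end{enumerate}

\item Return $\hat\theta_{CV}=\hat\theta^{(\hat\lambda)}$.
\end{enumerate}

We assume that the minima in Step 4 are attained. Ties may be broken arbitrarily. The estimator analyzed in \cite{cc} uses $K=r+1$ with 3(a) and 4(b). The traditional version in their simulations uses 3(a) and 4(a). Step 3(b) is the usual practice of deleting the fold.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Fix any $\theta^*\in\R^n$ and $x\ge1$. With probability at least $1-e^{-x}$, for every candidate set $\Lambda$ and both selection rules,
\begin{equation}\label{eq:main}
\|\hat\theta_{CV}-\theta^*\|^2\le C\Big(\inf_{\lambda\in\Lambda}\|\hat\theta^{(\lambda)}-\theta^*\|^2+\|D\theta^*\|^2+\sigma^2x\Big).
\end{equation}
\end{theorem}

We comment on the theorem.
\begin{itemize}
\item Compared with the general bound of \cite{cc}, the errors of the completion estimators and the terms $\log|\Lambda_j|$ have disappeared, and the traditional rule is covered. The set $\Lambda$ may be infinite and may depend on all the data. In particular, no bound on the number of kinks in the solution path is needed. Such a bound was conjectured in \cite{cc} in order to handle path based grids.

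\item The remainder $\|D\theta^*\|^2$ is at most $|D\theta^*|_\infty\|D\theta^*\|_1$ and at most $|D\theta^*|_\infty^2\|D\theta^*\|_0$. These are the two remainders in \cite{cc}.

\item For every $\lambda$, the vectors $\hat\theta^{(\lambda)}-\theta^*$ and $\epsilon$ have the same projection on the polynomials. So the infimum in \eqref{eq:main} has expectation at least $r\sigma^2$, and integrating in $x$ gives the informal theorem.

\item No such result holds for arbitrary penalties. With the penalty $\|\theta\|_1$, deleting a fold gives the prediction $0$ for every $\lambda$, and the CV criterion carries no information.
\end{itemize}

Theorem~\ref{thm:main} follows from a stronger statement: the whole validation curve is comparable to the loss curve. Put
\[
\SSE(\lambda)=\|\hat\theta^{(\lambda)}-\theta^*\|^2,\qquad
\SSE_j(\lambda)=\|\hat\theta^{(\lambda,I_j^c)}_{I_j}-\theta^*_{I_j}\|^2,\qquad
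E_j(\lambda)=\CV_j(\lambda)-\|\epsilon_{I_j}\|^2 .
\]

\begin{theorem}\label{thm:curves}
Fix $x\ge1$ and let $R=\|D\theta^*\|^2+\sigma^2x$. With probability at least $1-e^{-x}$, any two curves $F,F'$ among $\SSE,\SSE_1,\dots,\SSE_K,E_1,\dots,E_K$, possibly equal, satisfy
\[
F(\lambda)\le C\big(F'(\mu)+CR\big)\qquad\text{for all }\lambda,\mu>0\text{ with }1/2\le\lambda/\mu\le2 .
\]
\end{theorem}

Hence a doubling grid loses only a constant factor against the continuum. The same is true if $\hat\lambda$ is rescaled by a fixed factor, such as $K/(K-1)$, before the refit.

\subsection{Why is the Traditional Rule Tractable?}

\textbf{Proof Sketch:}
\begin{itemize}
\item \textbf{Step 1.} We define a deterministic quantity $\Psi(\lambda)$ as the least cost of a \emph{certificate}. A certificate is an approximate primal dual pair whose dual vector stays far enough from its constraints. It bounds the loss of the full fit and of every completion.

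\item \textbf{Step 2.} Conversely, suppose that one of these fits has small loss with probability that is not exponentially small. Averaging its primal and dual solutions over that event produces a cheap certificate. The key point is that a bounded random variable which fluctuates cannot have its mean near the boundary of its range.

\item \textbf{Step 3.} A local energy inequality shows that a fit cannot hide its error from the held out points.

\item \textbf{Step 4.} On a dyadic block of tuning values the solution path has length $O(\sqrt\Psi)$, which controls the noise in the validation error. The failure probabilities of the blocks are essentially summable.
\end{itemize}

Step 1 develops the interpolating vectors and mock variables of \cite{ovdg}. Deducing lower bounds from dual feasibility is in the spirit of the noise barrier of \cite{bellec}. Conditioning on an event at the price of its relative entropy is the method of \cite{marton}. We also use weighted Fekete points \cite{st}, and Step 3 is a discrete Caccioppoli inequality. The main new ingredient is the converse in Step 2.

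\section{Rates for Trend Filtering}\label{sec:tf}

\subsection{Background and Related Work}

Well tuned Trend Filtering attains the minimax mean squared error $n^{-2r/(2r+1)}$ when $n^{r-1}\|D\theta^*\|_1$ is bounded \cite{mvdg,tib}. For a spline with $s$ knots satisfying a minimum length condition, \cite{glcs} proved the rate $\frac{s+1}n\log\frac{en}{s+1}$ for the constrained estimator of every order, and for the penalized estimator with $r=1$. Their penalized bound for $r\ge2$ has an extra term $(s+1)^{2r}/n$. For $r\le4$, \cite{ovdg} removed this term at the price of a further factor $\log n$. The cross validated estimator of \cite{cc} attains the first rate up to a power of $\log n$, and the rate $\frac sn\log^2n$ for $r\le4$.

\subsection{Main Results for the Cross Validated Estimator}

In this section we assume that $\Lambda$ meets $[\lambda/2,\lambda]$ for every $\lambda\ge\sigma$. A doubling grid starting below $\sigma$ qualifies. It can be stopped once all the fits are polynomials.

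\begin{theorem}[Slow Rate]\label{thm:slow}
Let $V=n^{r-1}\|D\theta^*\|_1$ and $x\ge1$. With probability at least $1-e^{-x}$,
\[
\frac1n\|\hat\theta_{CV}-\theta^*\|^2\le C\bigg(\Big(\frac{\sigma^2V^{1/r}}n\Big)^{\frac{2r}{2r+1}}+\frac{\|D\theta^*\|^2+\sigma^2x}n\bigg).
\]
\end{theorem}

For the fast rate, let $t_1<\dots<t_s$ be the support of $D\theta^*$, and let $q_i$ be the sign of $(D\theta^*)_{t_i}$. Put $t_0=0$, $t_{s+1}=n-r+1$, $q_0=q_{s+1}=0$ and $n_i=t_i-t_{i-1}$.

\begin{theorem}[Fast Rate]\label{thm:fast}
Fix $\alpha\in(0,1]$ and $x\ge1$. Each of the following bounds holds with probability at least $1-e^{-x}$, with $C$ also depending on $\alpha$.
\begin{enumerate}
\item[(i)] If $n_i\ge\alpha n/(s+1)$ whenever $q_i\ne q_{i-1}$, then for every $r\ge1$,
\[
\|\hat\theta_{CV}-\theta^*\|^2\le C\Big(\sigma^2(s+1)\log\frac{en}{s+1}+\|D\theta^*\|^2+\sigma^2x\Big).
\]
\item[(ii)] If $r\ge3$ and $n_i\ge\alpha n/(s+1)$ for all $i$, then
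\[
\|\hat\theta_{CV}-\theta^*\|^2\le C\big(\sigma^2(s+1)+\|D\theta^*\|^2+\sigma^2x\big).
\]
\end{enumerate}
\end{theorem}

The hypothesis in (i) is the minimum length condition of \cite{glcs}, and it is implied by the condition in \cite{cc}. Apart from the remainder $\|D\theta^*\|^2$, part (i) for $r\ge2$ and part (ii) improve the bounds quoted above even for the ideally tuned penalized estimator.

\section{Discussion}\label{sec:disc}

\subsection{The Remainder Term}

No rule that is ignorant of $\sigma$ can replace $\|D\theta^*\|^2$ by $o(1)\|D\theta^*\|^2$.

\begin{proposition}
Let $\check\theta$ be any function of $y$. Suppose that, for all $\theta^*$ and Gaussian noise of every level $\sigma>0$,
\[
\E\|\check\theta-\theta^*\|^2\le C_1\inf_\lambda\E\,\SSE(\lambda)+C_2\|D\theta^*\|^2 .
\]
Then $C_2\ge4^{-r}(1/2-C_1r/n)$.
\end{proposition}

\begin{proof}
Taking $\theta^*=0$, $\sigma=1$ and $\lambda\to\infty$ shows that $\E\|\check\theta\|^2\le C_1r$ when $y\sim N(0,\Id)$. Now let $\sigma<1$ and draw $\theta^*\sim N(0,(1-\sigma^2)\Id)$, so that $y$ has this same law. The infimum is at most $n\sigma^2$, by letting $\lambda\to0$. Since $\|\check\theta-\theta^*\|^2\ge\frac12\|\theta^*\|^2-\|\check\theta\|^2$ and $\|D\|_{op}\le2^r$, we get $n(1-\sigma^2)/2-C_1r\le C_1n\sigma^2+C_24^rn$. Let $\sigma\to0$.
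\end{proof}

\subsection{What Remains Open}

Our constant depends on $K$ and $\kappa$, and we have not tried to make it small. We have not proved a bound that is uniform in $K$, so leave one out CV remains open. Random folds, heavy tailed errors and the other estimators studied in \cite{cc} are also not covered.

\section{Proof of the Main Result}\label{sec:proof}

By scaling we take $\sigma=1$. We write $\Delta=\|D\theta^*\|$.

\subsection{Preliminaries}

Fix a fold $I=I_j$. The full estimator and the two completions all have the form $G\theta^\lambda$, where $\theta^\lambda$ minimizes
\[
\tfrac12\|(Hy-\theta)_A\|^2+\lambda\|D\theta\|_1
\]
and $(A,H,G)$ is respectively $([n],\Id,\Id)$, $([n],H_j,\Id)$ or $(I^c,H_j,H_j)$. We treat these three \emph{schemes} together. The restriction of a minimizer to $A$ is unique and determines $G\theta^\lambda$. For definiteness, $\theta^\lambda$ is the minimizer of least norm. Dropping $\lambda$ when convenient, put
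\[
v=\theta^\lambda-\theta^*,\qquad w=G\theta^\lambda-\theta^*,\qquad \xi=Hy-\theta^*=H\epsilon+(H-\Id)\theta^* .
\]
The optimality conditions give $U\in\R^{n-r}$ such that
\begin{equation}\label{eq:kkt}
\rho:=1_A(\xi-v)=D^\top U,\qquad |U|_\infty\le\lambda,\qquad U_k(D\theta^\lambda)_k=\lambda|(D\theta^\lambda)_k|\ \text{ for all }k.
\end{equation}
In particular $|\rho|_\infty\le2^r\lambda$. Vectors indexed by $[n-r]$ are extended by zero.

The matrices $H$ and $G$ are banded with bounded entries. Each row of $H-\Id$ annihilates polynomials, so
\begin{equation}\label{eq:H}
|(Hf-f)_i|\le C\sum_{|k-i|\le2r}|(Df)_k| ,
\end{equation}
and likewise for $G$. As $Gv$ depends only on $v_A$, it follows that
\begin{equation}\label{eq:w}
\|\xi-H\epsilon\|\le C\Delta,\qquad \|w\|\le C(\|v_A\|+\Delta),\qquad \|w-v\|\le C(\|Dv\|+\Delta).
\end{equation}
A window $W$ of $rK$ consecutive indices contains $r$ points of each fold $S$, and a polynomial vanishing at those points is zero. By equivalence of norms in bounded dimension,
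\begin{equation}\label{eq:sample}
\max_W|f|\le C\Big(\sum_{W\cap S}|f|+\sum_W|Df|\Big).
\end{equation}
Note that $A$ always contains a fold.

Let $\nabla$ be the backward difference. Then $D^\top U=(-1)^r\nabla^rU$, and summing $r$ times gives
\begin{equation}\label{eq:sum}
|U|_\infty\le n^{r-1}\max_k\Big|\sum_{i\le k}(D^\top U)_i\Big|\le n^{r-1/2}\|D^\top U\| .
\end{equation}
A divided difference $f[z_0,\dots,z_m]$ at distinct points of an interval $J$ is a convex combination of the numbers $\nabla^mf(k)/m!$ with $k\in J$. Indeed, inserting a missing integer between the nodes writes it as a convex combination of two divided differences with shorter spans, and we can iterate. Now let $\mathcal Lf$ be the polynomial interpolating $f$ at distinct $z_1,\dots,z_r\in J$. Away from the nodes,
\[
f(k)-\mathcal Lf(k)=\big(f[z_2,\dots,z_r,k]-f[z_1,\dots,z_r]\big)\prod_{l=2}^r(k-z_l).
\]
The first factor is at most the oscillation of $\nabla^{r-1}f$ on $J$ in absolute value. Therefore
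\begin{equation}\label{eq:interp}
\max_J|f-\mathcal Lf|\le|J|^{r-1/2}\|(\nabla^rf)_J\| .
\end{equation}

The following Gaussian comparison is standard.

\begin{lemma}\label{lem:gauss}
Let $W$ be an $n\times n$ matrix with $\|W\|_{op}\le C$. There is a constant $C_0$ such that, for $g\sim N(0,C_0^2\Id)$, every convex $1$-Lipschitz function $f$ and every $x>0$,
\[
P\big(f(W\epsilon)>\E f(g)+C_0\sqrt{2x}\big)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Let $g'$ be standard Gaussian. For $t\ge0$ and a large constant $C'$,
\[
\E(\pm\epsilon_1-t)_+\le\int_t^\infty e^{-u^2/2\kappa^2}du\le\E(C'g_1'-t)_+ .
\]
Both variables are centered, so $\epsilon_1$ is dominated by $C'g_1'$ in the convex order. By independence, $\epsilon$ is dominated by $C'g'$. For $C_0\ge C'\|W\|_{op}$, the vector $g$ has the law of $C'Wg'$ plus an independent centered Gaussian vector. Hence $\E e^{uf(W\epsilon)}\le\E e^{uf(g)}\le e^{u\E f(g)+C_0^2u^2/2}$ for $u\ge0$, by Jensen's inequality and Gaussian concentration. Apply Chernoff's bound.
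\end{proof}

\subsection{The Error is Visible on Every Fold}

\begin{lemma}\label{lem:visible}
\begin{enumerate}
\item[(a)] Let $T_\lambda=\|(|H\epsilon|-c_0\lambda)_+\|$ for a suitable constant $c_0>0$. For all $\lambda>0$,
\[
\|v\|\le C\big(\min\{\|v_A\|,\|w_I\|\}+\Delta+T_\lambda\big).
\]
For each fixed $\lambda$ and $x>0$, we have $T_\lambda^2\le C(ne^{-c\lambda^2}+x)$ with probability at least $1-e^{-x}$.
\item[(b)] Fix $M\ge1$. With probability at least $1-e^{-cn}$, we have $\|w_I^\lambda\|^2\ge cn-C\Delta^2$ for all $\lambda\le M$. Here $c$ and $C$ also depend on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\ge1$ and $i\in\mathbb Z$. Put $\chi_k=e^{-|k-i|/L}$ and $[f]=[f]_i=\sum_k\chi_kf_k$. Constants do not depend on $L$ until $L$ is fixed. For a real number $m$, let $v'=v-m$ and $\xi'=\xi-m$.

By \eqref{eq:kkt}, $[\rho v']=\langle U,D(\chi v')\rangle$ and $U_k(Dv)_k\ge\lambda|(Dv)_k|-2\lambda|(D\theta^*)_k|$. Also,
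\[
|D(\chi v')_k-\chi_k(Dv)_k|\le CL^{-1}\sum_{l=0}^r\chi_{k+l}|v'_{k+l}| .
\]
These facts give the energy inequality
\begin{equation}\label{eq:energy}
\lambda[|Dv|]\le[\rho v']+2\lambda[|D\theta^*|]+C\lambda L^{-1}[|v'|].
\end{equation}

(a) Take $m=0$. Where $\rho_kv_k>0$ we have $|\xi_k|=|\rho_k|+|v_k|$. At such a point, $\rho_kv_k\le\lambda|v_k|/L$ if $|\xi_k|\le\lambda/L$, and $\rho_kv_k\le2^r\lambda|\xi_k|$ in any case. Thus
\[
\rho v\le\lambda|v|/L+2^{r+1}\lambda\big(|\xi|-\lambda/(2L)\big)_+ .
\]
Insert this in \eqref{eq:energy}, divide by $\lambda$, and take $\ell_2$ norms over $i\in\mathbb Z$. For $f\ge0$ we have $L\|f\|^2\le\sum_i[f]_i^2\le9L^2\|f\|^2$. So, using \eqref{eq:w},
\[
\|Dv\|\le CL^{-1/2}\|v\|+CL^{1/2}\Big(\Delta+\big\|\big(|H\epsilon|-\lambda/(2L)\big)_+\big\|\Big).
\]
By \eqref{eq:sample} and \eqref{eq:w}, $\|v\|\le C(\min\{\|v_A\|,\|w_I\|\}+\|Dv\|+\Delta)$. Fix $L$ large enough to absorb the term $L^{-1/2}\|v\|$, and put $c_0=1/(2L)$. The bound on $T_\lambda$ follows from Lemma~\ref{lem:gauss}, because $T_\lambda$ is the distance from $H\epsilon$ to a cube.

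(b) By \eqref{eq:sample}, $[|v'|]\le C([1_A|v'|]+[|Dv|])$. For large $L$ the term $[|Dv|]$ is absorbed by the left side of \eqref{eq:energy}. Since $\rho=1_A(\xi'-v')$, we obtain
\[
[1_Av'^2]\le[1_A\xi'v']+2\lambda[|D\theta^*|]+C\lambda L^{-1}[1_A|v'|].
\]
Now use $[1]\le3L$, $\lambda\le M$ and the inequality $2ab\le a^2+b^2$ to get
\[
[1_Av'^2]\le C\big([\xi'^2]+M^2/L+L^2[(D\theta^*)^2]\big).
\]
Put $Y_i=[(\epsilon-m)^2]_i^{1/2}$. The matrices $H$ and $G$ fix constants, so \eqref{eq:H} yields, for $i\in I$,
\[
(w_i-m)^2\le C_1\big(Y_i^2+M^2/L+L^2[(D\theta^*)^2]_i\big),
\]
where $C_1$ does not depend on $L$, $M$ or $m$. Fix $L$ large enough that $C_1M^2/L\le1/32$, and let $\tau=(32C_1)^{-1/2}$. If $|m|\ge1/2$ and $Y_i\le\tau$, then
\begin{equation}\label{eq:goodi}
w_i^2\ge m^2/2-(w_i-m)^2\ge1/16-C[(D\theta^*)^2]_i\qquad\text{for all }\lambda\le M.
\end{equation}

It remains to find many such $i$. Unit variance and subgaussianity give $P(1/2\le|\epsilon_1|\le C)\ge c$. Choose $\eta>0$ with $3L\eta^2\le\tau^2/8$. By pigeonhole there is $m$ with $1/2\le|m|\le C$ and $P(|\epsilon_1-m|\le\eta)\ge c$. Choose a constant $L'$ so that the indices with $|k-i|>L'$ contribute at most $\tau^2/16$ to $\E Y_i^2$. Markov's inequality for these indices and independence for the others show that $P(Y_i\le\tau/2)\ge c$.

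Hence $\Phi=\sum_{i\in I}(1-Y_i/\tau)_+$ has mean at least $cn$. It is $C$-Lipschitz in each $\epsilon_k$, so its Doob martingale has conditionally subgaussian increments with a constant parameter. Azuma's inequality gives $\Phi\ge cn$ with probability at least $1-e^{-cn}$. On this event \eqref{eq:goodi} holds for at least $cn$ indices, and we sum over them.
\end{proof}

\subsection{Cells and Certificates}

Let $a\in[0,\infty)^n$ and $\gamma>0$. An interval $J\subset[n]$ is a \emph{cell} if it is a singleton, or if $|J|\ge r$ and there are distinct nodes $z_1,\dots,z_{r-1}\in J$ such that
\begin{equation}\label{eq:cell}
a_k\ge\gamma|J|^{1/2}\prod_{l=1}^{r-1}|k-z_l|\qquad\text{for all }k\in J.
\end{equation}
Let $N_\gamma(a)$ be the least number of cells that partition $[n]$. Define
\[
\mathcal C(a)=\{D^\top\zeta:|\zeta_k|\le a_k/4\text{ for }k\in[n-r]\},\qquad Z(a)=\dist(1_AH\epsilon,\mathcal C(a)).
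\]

\begin{lemma}\label{lem:noise}
For $x>0$, we have $Z(a)^2\le C_\gamma(N_\gamma(a)+x)$ with probability at least $1-e^{-x}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauss} it is enough to prove $\E\,\dist(g,\mathcal C(a))^2\le C_\gamma N_\gamma(a)$. We approximate $g$ on each cell separately, by $0$ if the cell is a singleton.

Let $J$ be any other cell. For $1\le m\le|J|$, cut $J$ into $m$ intervals of length at most $2|J|/m$. On a piece $J'$, consider the vectors whose $r$-fold partial sums vanish at the nodes in $J'$ and at the last $r$ points of $J'$ (at all points if $|J'|<r$). They form a subspace of $\R^{J'}$ of codimension at most $2r-1$. Let $f^{J'}$ be the projection of $g_{J'}$ on this subspace. Then $\|g_{J'}-f^{J'}\|^2/C_0^2$ is chi-squared with at most $2r-1$ degrees of freedom.

The partial sums of $f^{J'}$ differ from those of $g_{J'}$ by at most $|J'|^{1/2}\|g_{J'}-f^{J'}\|$. Call $m$ \emph{bad} if some partial sum of some $f^{J'}$ exceeds $\gamma|J|^{1/2}/4$ in absolute value. By the maximal inequality for random walks, $m$ is bad with probability at most $Cme^{-c\gamma^2m}$. Let $m^*$ be the first value that is not bad. It exists, since all the projections vanish when $m=|J|$. Let $f$ be the sum of the projections for $m=m^*$. By Cauchy--Schwarz,
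\[
\E\|g_J-f_J\|^2\le\sum_{m\ge1}Cm\,P(m^*\ge m)^{1/2}\le C_\gamma .
\]

Let $\zeta$ be the $r$-fold partial sum of $f$. It is supported on $J$ without its last $r$ points, so $f=\pm D^\top\zeta$. It vanishes at the nodes, and $|\nabla^{r-1}\zeta|\le\gamma|J|^{1/2}/4$. Hence, for $k\in J$ not a node,
\[
|\zeta_k|=\big|\zeta[z_1,\dots,z_{r-1},k]\big|\prod_l|k-z_l|\le a_k/4 .
\]
Adding over the cells finishes the proof.
\end{proof}

A \emph{certificate at $\lambda$} is a pair $(\bar\theta,\bar U)\in\R^n\times\R^{n-r}$ with $|\bar U|_\infty\le\lambda$. Its \emph{slack} is $a=\lambda-|\bar U|$, viewed as a vector on $[n]$. Its \emph{gap function} is the convex function
\[
B(\theta)=\lambda\|D\theta\|_1-\langle\bar U,D\theta\rangle\ \ge\ \sum_ka_k|(D\theta)_k| .
\]
Its \emph{cost} is
\[
\|\bar\theta-\theta^*\|^2+\|D^\top\bar U\|^2+B(\bar\theta)+N_\gamma(a).
\]
By the definition of $Z(a)$, for every $\theta$,
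\begin{equation}\label{eq:pair}
\langle1_AH\epsilon,\theta-\bar\theta\rangle\le Z(a)\|\theta-\bar\theta\|+\tfrac14\big(B(\theta)+B(\bar\theta)\big).
\end{equation}

The next proposition is the heart of the proof. It also fixes $\gamma$.

\begin{proposition}\label{prop:converse}
There is a constant $\gamma\in(0,1]$ with the following property. Let $\lambda>0$ and $t\ge1+\Delta^2$. If $P(\|v^\lambda\|^2\le t)\ge e^{-t}$ for some scheme, then there is a certificate at $\lambda$ of cost at most $Ct$.
\end{proposition}

\begin{proof}
Let $Q$ be the law of $\epsilon$ conditioned on $\|v\|^2\le t$, so that $\KL(Q\|P)\le t$. Take $\bar\theta=\E_Q\theta^\lambda$ and $\bar U=\E_QU$, and put $\bar\rho=D^\top\bar U=\E_Q\rho$. Then $\|\bar\theta-\theta^*\|^2\le t$. For every $u\in\R^n$,
\[
\langle u,\E_Q\epsilon\rangle\le\log\E_Qe^{\langle u,\epsilon\rangle}\le t+\kappa^2\|u\|^2/2 .
\]
So $\|\E_Q\epsilon\|^2\le2\kappa^2t$, and therefore $\|\bar\rho\|^2\le Ct$. We must bound $N_\gamma(a)$ and $B(\bar\theta)$.

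\medskip\noindent\textbf{Part 1: A partition.}
For an interval $J$, let $Q_J$ and $P_J$ be the two laws of $\epsilon_J$, and put
\[
\nu(J)=\E_Q\|v_J\|^2+\|\bar\rho_J\|^2+\KL(Q_J\|P_J).
\]
Since $P$ is a product measure, $\nu$ is monotone and superadditive. Also $\nu([n])\le Ct$. Call $J$ \emph{light} if $\nu(J)\le\delta$, where $\delta$ is a small constant chosen below. From left to right, alternately take a maximal light interval, possibly empty, and one more point. Each such pair has a union that is not light. So this partitions $[n]$ into at most $Ct$ light intervals and singletons.

\medskip\noindent\textbf{Part 2: Fluctuation forces slack.}
We claim that for a constant $c_1>0$ and all small enough $\delta$, every light $J$ with $|J|\ge10r$ satisfies
\begin{equation}\label{eq:slack}
\max_Ja\ge c_1|J|^{r-1/2}.
\end{equation}
First observe that
\begin{equation}\label{eq:fluct}
\E_Q|U_k-\bar U_k|=2\E_Q(U_k-\bar U_k)_+=2\E_Q(\bar U_k-U_k)_+\le2a_k .
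\end{equation}

Let $m=\lfloor(|J|-4r-1)/r\rfloor$, which is at least $|J|/(2r)$, and let $q=\max J-2r$. Let $\psi_{q-k}$ be the coefficient of $X^k$ in $(1+X+\dots+X^{m-1})^r$. Then $\psi\ge0$, $\|\psi\|_1=m^r$ and $\|\psi\|\le m^{r-1/2}$. Moreover,
\[
\sum_{l=0}^r(-1)^l\binom rlU_{q-lm}=(-1)^r\langle\psi,\rho\rangle .
\]
All the indices $q-lm$ lie in $J$. So \eqref{eq:fluct} gives $\E_Q|\langle\psi,\rho-\bar\rho\rangle|\le2^{r+1}\max_Ja$.

Put $\psi'=H^\top1_A\psi$, which is supported in $J$. Up to a deterministic term, $\langle\psi,\rho\rangle$ equals $\langle\psi',\epsilon\rangle-\langle1_A\psi,v\rangle$. Any $m$ consecutive indices include at least $m/3$ points of $A$, and $H$ fixes constants. Hence $\sum_k\psi'_k=\sum_A\psi\ge m^r/3$, and so $\|\psi'\|\ge c|J|^{r-1/2}$.

Under $P$, the variable $Y=\langle\psi',\epsilon\rangle/\|\psi'\|$ has mean $0$, variance $1$ and bounded fourth moment. Thus both $\{Y\ge c\}$ and $\{Y\le-c\}$ have probability at least $c$. For small $\delta$, Pinsker's inequality shows that both have $Q$-probability at least $c/2$. It follows that $\E_Q|Y-\E_QY|\ge c^2/2$. On the other hand, $\E_Q|\langle1_A\psi,v-\E_Qv\rangle|\le\sqrt\delta\,|J|^{r-1/2}$. This proves \eqref{eq:slack}. We now fix $\delta$, requiring also that $\sqrt\delta\le c_1/2$.

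\medskip\noindent\textbf{Part 3: From slack to cells.}
Let $J$ be light with $|J|\ge10r$. By \eqref{eq:slack}, $\lambda\ge c_1|J|^{r-1/2}$. By \eqref{eq:interp}, there is then a polynomial $p$ with $|\bar U-p|\le\lambda/2$ on $J$. Split $J$ into at most $r$ intervals on which $p$ does not change sign. Do this for all such intervals of the partition, and then break every interval shorter than $10r$ into singletons. There are still at most $Ct$ intervals. We show that each remaining long interval, again called $J$, is a cell.

Say $\bar U\ge-\lambda/2$ on $J$, the other case being symmetric. Put $f=\lambda-\bar U$, so that $f/3\le a\le f$ on $J$. Since $J$ is light, $f$ has a maximum $f(k^*)\ge c_1|J|^{r-1/2}$ on $J$. We may assume $f>0$, by adding a constant that is afterwards sent to $0$. Choose $z_1,\dots,z_r\in J$ to maximize
\[
\prod_{i<l}|z_i-z_l|\Big/\prod_if(z_i),
\]
and let $\ell_1,\dots,\ell_r$ be the Lagrange basis for these points. Replacing $z_i$ by $k$ shows that
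\[
f(z_i)|\ell_i(k)|\le f(k)\qquad\text{for all }k\in J.
\]
By \eqref{eq:interp}, $\sum_if(z_i)\ell_i(k^*)\ge f(k^*)/2$. So $f(z_i)|\ell_i(k^*)|\ge f(k^*)/(2r)$ for some $i$. For this $i$ and all $k\in J$,
\[
f(k)\ge\frac{f(k^*)}{2r}\prod_{l\ne i}\frac{|k-z_l|}{|k^*-z_l|}\ge\frac{c_1}{2r}|J|^{1/2}\prod_{l\ne i}|k-z_l| .
\]
Thus $J$ is a cell for $\gamma=\min\{1,c_1/(6r)\}$, and $N_\gamma(a)\le Ct$.

\medskip\noindent\textbf{Part 4: The gap.}
By \eqref{eq:kkt}, $B(\theta^\lambda)=\langle\rho-\bar\rho,\theta^\lambda\rangle$. Therefore
\[
\E_QB(\theta^\lambda)=\E_Q\langle\rho,\theta^\lambda-\bar\theta\rangle
=\E_Q\langle1_AH\epsilon,\theta^\lambda-\bar\theta\rangle-\E_Q\|(\theta^\lambda-\bar\theta)_A\|^2 .
\]
Under $Q$ we have $\|\theta^\lambda-\bar\theta\|\le2\sqrt t$, and by convexity $B(\bar\theta)\le\E_QB(\theta^\lambda)<\infty$. So \eqref{eq:pair} gives
\[
\E_QB(\theta^\lambda)\le2\sqrt t\,\E_QZ(a)+\tfrac12\E_QB(\theta^\lambda).
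\]
Since $Q\le e^tP$, Lemma~\ref{lem:noise} and Part 3 yield $\E_QZ(a)\le C\sqrt t$. Hence $B(\bar\theta)\le Ct$.
\end{proof}

With this $\gamma$, define
\[
\Psi(\lambda)=\Delta^2+\inf\{\text{cost of a certificate at }\lambda\}.
\]
This quantity is at least $1$, and it is the same for all schemes and folds. Let $d$ be the distance from $\theta^*$ to the polynomials.

\begin{lemma}\label{lem:psi}
Let $u=\lambda/n^{r-1/2}$.
\begin{enumerate}
\item[(a)] $\Psi(s\lambda)\le s^2\Psi(\lambda)$ for $s\ge1$.
\item[(b)] If $\lambda\ge1$, then $\Psi(\lambda)\ge cu^{-2/(2r-1)}\ge cn/\lambda^2$.
\item[(c)] If $u\le d$, then $\Psi(\lambda)\ge u^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), multiply $\bar U$ by $s$.

For (b), a cell that is not a singleton contains a point at distance at least $c|J|$ from all its nodes. Since $a\le\lambda$, \eqref{eq:cell} gives $|J|\le C\lambda^{2/(2r-1)}$. This bounds the number of cells from below.

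For (c), suppose a certificate has cost $t<u^2/4$. By \eqref{eq:sum}, $a\ge\lambda/2$, and so $\|D\bar\theta\|_1\le2t/\lambda$. Summing $r$ times shows that $\bar\theta$ is within $n^{r-1/2}\|D\bar\theta\|_1\le2t/u$ of a polynomial. Then $d\le\sqrt t+2t/u<u$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\lambda_0\ge1$, $\Psi=\Psi(\lambda_0)$ and $x>0$. On an event determined by $H\epsilon$, of probability at least $1-2e^{-x}$,
\[
\sup_{\lambda_0/2\le\lambda\le\lambda_0}\|w^\lambda\|^2+\lambda_0\big(\|D\theta^{\lambda_0/2}\|_1-\|D\theta^{\lambda_0}\|_1\big)\le C(\Psi+x).
\]
\end{proposition}

\begin{proof}
Take a certificate at $\lambda_0$ of cost at most $2\Psi$, and put $S=\Psi+x$. By Lemmas~\ref{lem:visible}(a), \ref{lem:noise} and~\ref{lem:psi}(b), we have $Z(a)^2+T_{\lambda_0/2}^2\le CS$ with probability at least $1-2e^{-x}$. We work on this event.

Let $\lambda=s\lambda_0$ with $1/2\le s\le1$, and put $z=\theta^\lambda-\bar\theta$. By \eqref{eq:kkt},
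\[
\langle\rho-sD^\top\bar U,z\rangle=\langle U-s\bar U,Dz\rangle\ge sB(\theta^\lambda)-sB(\bar\theta).
\]
Substitute $\rho=1_A(\xi-(\bar\theta-\theta^*)-z)$ and use \eqref{eq:w} and \eqref{eq:pair}. This gives
\[
\|z_A\|^2+\tfrac14B(\theta^\lambda)\le CS+C\sqrt S\,\|z\| .
\]
By Lemma~\ref{lem:visible}(a), $\|z\|\le C(\|z_A\|+\sqrt S)$. Hence $\|z\|^2+B(\theta^\lambda)\le CS$, and the bound on $w^\lambda$ follows from \eqref{eq:w}. Finally,
\[
\lambda_0\big(\|D\theta^{\lambda_0/2}\|_1-\|D\theta^{\lambda_0}\|_1\big)=B(\theta^{\lambda_0/2})-B(\theta^{\lambda_0})+\langle D^\top\bar U,\theta^{\lambda_0/2}-\theta^{\lambda_0}\rangle\le CS. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}

Let $M\ge1$ be a large constant, chosen in Part 2. Define blocks and levels by
\[
\mathcal B_0=(0,M],\quad\Psi_0=n+\Delta^2,\qquad\quad \mathcal B_l=[2^{l-1}M,2^lM],\quad\Psi_l=\Psi(2^lM)\quad(l\ge1).
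\]
We first show that for each $l$, outside an event of probability $Ce^{-x-c\Psi_l}$, all $\lambda\in\mathcal B_l$ satisfy
\begin{align}
\|w^\lambda\|^2&\le C(\Psi_l+x),\label{eq:A}\\
\|w_I^\lambda\|^2&\ge c_2\Psi_l-C(\Delta^2+x),\label{eq:B}\\
|\langle\epsilon_I,w_I^\lambda\rangle|&\le c_2\Psi_l/4+Cx.\label{eq:C}
\end{align}
Here $c_2>0$ is a constant, and \eqref{eq:C} is claimed only for the two completion schemes.

\medskip\noindent\textbf{Part 1: The upper bound and the path.}
For $\lambda<\mu$, the conditions \eqref{eq:kkt} give
\[
\|(\theta^\mu-\theta^\lambda)_A\|^2=\langle U^\lambda-U^\mu,D\theta^\mu-D\theta^\lambda\rangle\le(\mu-\lambda)\big(\|D\theta^\lambda\|_1-\|D\theta^\mu\|_1\big).
\]
So $\|D\theta^\lambda\|_1$ is nonincreasing, and
\begin{equation}\label{eq:path}
\|w^\mu-w^\lambda\|^2\le C(\mu-\lambda)\big(\|D\theta^\lambda\|_1-\|D\theta^\mu\|_1\big).
\end{equation}
For $l\ge1$, apply Proposition~\ref{prop:upper} with $x+\Psi_l$ in place of $x$. It gives \eqref{eq:A}. It also shows that $2^lM$ times the oscillation of $\|D\theta^\lambda\|_1$ on $\mathcal B_l$ is at most $C(\Psi_l+x)$.

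For $l=0$, Lemma~\ref{lem:gauss} gives $\|\xi\|^2\le C(\Psi_0+x)$ outside an event of probability $e^{-x-\Psi_0}$. The same two conclusions then follow from
\[
\|v_A\|\le\|\xi\|+2^rM\sqrt n,\qquad \|D\theta^\lambda\|_1\le\|DHy\|_1\le C\sqrt n(\Delta+\|\xi\|).
\]
In both cases, \eqref{eq:path} and Cauchy--Schwarz show that $\lambda\mapsto w^\lambda$ is a continuous path on $\mathcal B_l$ of length at most $C\sqrt{\Psi_l+x}$. The event used here depends only on $H\epsilon$.

\medskip\noindent\textbf{Part 2: The lower bound.}
Inequality \eqref{eq:B} is trivial if $\Psi_l\le C'(\Delta^2+x)$, for any constant $C'$ we please. So assume the opposite, with $C'$ large. It is then enough to prove $\|w_I^\lambda\|^2\ge c\Psi_l$ on $\mathcal B_l$ outside an event of probability $Ce^{-c\Psi_l}$. For $l=0$ this is Lemma~\ref{lem:visible}(b).

Let $l\ge1$ and fix $\lambda\in\mathcal B_l$. By Lemma~\ref{lem:psi}(a), $\Psi_l\le4\Psi(\lambda)$. Proposition~\ref{prop:converse}, with $t=c_3\Psi_l$ for a small constant $c_3$, therefore shows that
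\[
P(\|v^\lambda\|^2\le c_3\Psi_l)\le e^{-c_3\Psi_l}.
\]
By Lemmas~\ref{lem:visible}(a) and~\ref{lem:psi}(b), for any $\eta>0$,
\[
T_\lambda^2\le C(\lambda^2e^{-c\lambda^2}+\eta)\Psi_l
\]
outside an event of probability $e^{-\eta\Psi_l}$. None of the constants in the last two displays depends on $M$, and $\lambda\ge M$. Choose $M$ large and $\eta$ small. Then Lemma~\ref{lem:visible}(a) gives $\|w_I^\lambda\|^2\ge c\Psi_l$ outside an event of probability $2e^{-c\Psi_l}$.

By \eqref{eq:path} and Proposition~\ref{prop:upper} with $x=\Psi_l$, outside an event of probability $2e^{-\Psi_l}$,
\[
\|w^\mu-w^\lambda\|^2\le C\Psi_l|\mu-\lambda|/(2^lM)\qquad\text{for all }\lambda,\mu\in\mathcal B_l .
\]
A union bound over a net of $\mathcal B_l$ with a constant number of points now proves \eqref{eq:B}.

\medskip\noindent\textbf{Part 3: The validation noise.}
For a completion scheme, condition on $\epsilon_{I^c}$ lying in the event of Part 1. The path $w^\lambda$ is then deterministic, and the law of $\epsilon_I$ is unchanged. For $\lambda_1<\dots<\lambda_m$ in $\mathcal B_l$,
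\[
\max_k|\langle\epsilon_I,w_I^{\lambda_k}\rangle|\le|\langle\epsilon_I,w_I^{\lambda_1}\rangle|+\sum_{k<m}|\langle\epsilon_I,w_I^{\lambda_{k+1}}-w_I^{\lambda_k}\rangle| .
\]
By the triangle inequality for the subgaussian norm, the right side has subgaussian norm at most $C\sqrt{\Psi_l+x}$. By continuity and monotone convergence, so does the supremum over $\mathcal B_l$. For $\eta\in(0,1]$, outside an event of probability $2e^{-x-\eta^2\Psi_l}$, this supremum is therefore at most
\[
C\sqrt{(\Psi_l+x)(x+\eta^2\Psi_l)}\le C(\eta\Psi_l+x/\eta).
\]
A small $\eta$ gives \eqref{eq:C}.

\medskip\noindent\textbf{Part 4: Summing over blocks.}
Let $p$ be the least squares polynomial fit to $Hy$ on $A$. Its residual is $\Pi Hy$, where $\Pi$ is the projection on the vectors supported in $A$ and orthogonal to the polynomials. Write $\Pi Hy=D^\top U$. Then $p$ satisfies \eqref{eq:kkt} for every $\lambda\ge|U|_\infty$.

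We have $\|\Pi H\theta^*\|\le Cd$. The function $z\mapsto n^{-1/2}\max_k|\sum_{i\le k}z_i|$ is convex and $1$-Lipschitz, and it has bounded Gaussian mean. By Lemma~\ref{lem:gauss} and \eqref{eq:sum}, with probability at least $1-e^{-x}$,
\[
|U|_\infty\le C_*n^{r-1/2}(d+\sqrt x)
\]
for a constant $C_*$. Put $u_l=2^lM/n^{r-1/2}$, and let $l_*$ be the first $l\ge1$ with $u_l\ge C_*(d+\sqrt x)$. On this event $w^\lambda$ is constant for $\lambda\ge2^{l_*}M$. So we may enlarge $\mathcal B_{l_*}$ to a half line.

By Lemma~\ref{lem:psi}(b), the terms with $u_l\le1$ contribute at most $C$ to $\sum_le^{-c\Psi_l}$. By Lemma~\ref{lem:psi}(c), so do the terms with $1<u_l\le d$. At most $C+\log_2x$ further indices $l\le l_*$ remain. A union bound over blocks, schemes and folds thus has failure probability at most $C(1+\log x)e^{-x}$. Replacing $x$ by a constant multiple of $x$ makes this at most $e^{-x}$.

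Now $\SSE=\|w\|^2$ for the full scheme. For a completion, $\SSE_j=\|w_I\|^2$ and $E_j=\|w_I\|^2-2\langle\epsilon_I,w_I\rangle$. By \eqref{eq:A}--\eqref{eq:C}, every one of these curves lies between $c\Psi_l-CR$ and $C(\Psi_l+R)$ on $\mathcal B_l$. Two tuning values within a factor $2$ of each other lie in the same block, or in two blocks with a common endpoint. The theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Work on the event of Theorem~\ref{thm:curves} and let $\lambda\in\Lambda$. The traditional rule minimizes $\sum_jE_j$, so
\[
\SSE(\hat\lambda)\le C\Big(\frac1K\sum_jE_j(\hat\lambda)+CR\Big)\le C\Big(\frac1K\sum_jE_j(\lambda)+CR\Big)\le C'(\SSE(\lambda)+R).
\]
For the rule of \cite{cc}, $\hat\lambda_j$ minimizes $E_j$. In the same way,
\[
\|\tilde\theta-\theta^*\|^2=\sum_j\SSE_j(\hat\lambda_j)\le C'(\SSE(\lambda)+R).
\]
As noted in \cite{cc}, the triangle inequality gives $\|\hat\theta_{CV}-\theta^*\|\le\|\hat\theta^{(\lambda)}-\theta^*\|+2\|\tilde\theta-\theta^*\|$. Take the infimum over $\lambda\in\Lambda$. \qed

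\section{Proofs of the Rates}\label{sec:rateproof}

Again let $\sigma=1$. Fix any $\lambda\ge1$. Since $\Lambda$ meets $[\lambda/2,\lambda]$, Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} give $\|\hat\theta_{CV}-\theta^*\|^2\le C(\Psi(\lambda)+x)$ with probability at least $1-e^{-x}$. So it suffices to exhibit certificates. We always take $\bar\theta=\theta^*$. An interval $J$ on which $a\ge|J|^{r-1/2}$ is either a cell or a union of fewer than $r$ singletons.

\subsection{Proof of Theorem~\ref{thm:slow}}

For $1\le h\le n$, take $\lambda=h^{r-1/2}$ and $\bar U=0$. Cutting $[n]$ into intervals of length at most $h$ shows that the cost is at most $h^{r-1/2}n^{1-r}V+Cn/h$. Let $h$ be the point of $[1,n]$ nearest to $(n^r/V)^{2/(2r+1)}$. If $h>1$, the cost is at most $C(1+n^{1/(2r+1)}V^{2/(2r+1)})$. If $h=1$, then $V\ge n^r$, and the cost is at most
\[
\|D\theta^*\|_1+Cn\le\Delta^2+Cn\le\Delta^2+Cn^{1/(2r+1)}V^{2/(2r+1)} . \qquad\qed
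\]

\subsection{Proof of Theorem~\ref{thm:fast}}

The case $s=0$ follows from Theorem~\ref{thm:slow}, so let $s\ge1$. Put $h=n/(s+1)$ and $\lambda=2h^{r-1/2}$. Fix a smooth nondecreasing function $\varphi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define
\[
u(k)=q_{i-1}+(q_i-q_{i-1})\,\varphi\big((k-t_{i-1})/n_i\big)\qquad\text{for }t_{i-1}\le k\le t_i ,
\]
and $u=0$ outside $[t_0,t_{s+1}]$. Then $|u|\le1$ and $u(t_i)=q_i$. The length condition gives $|\nabla^mu|\le Ch^{-m}$ for $m\le r$.

Let $b:\mathbb Z\to[0,\lambda]$ vanish at $t_1,\dots,t_s$, and take $\bar U=(\lambda-b)u$. Then $B(\theta^*)=0$ and $a\ge b$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
|\nabla^r\bar U(k)|\le Ch^{-1/2}+C\sum_{m=0}^rh^{-m}|\nabla^{r-m}b(k-m)| .
\end{equation}

(i) Let $\mathcal T$ consist of $t_1,\dots,t_s$ and all multiples of $\lceil h\rceil$, and let $\delta_k=\dist(k,\mathcal T)\le h$. Between consecutive points $t<t'$ of $\mathcal T$, put
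\[
b(k)=\Big(\frac{(k-t)(t'-k)}{t'-t}\Big)^{r-1/2}.
\]
Then $(\delta_k/2)^{r-1/2}\le b(k)\le\delta_k^{r-1/2}$. Also $|\nabla^mb(k)|\le C(1+\delta_k)^{r-1/2-m}$ for $m\le r$. This follows by differentiation if $\delta_k>2r$, and from the bound on $b$ otherwise. So \eqref{eq:leibniz} is at most $C(1+\delta_k)^{-1/2}$. Only $O(s+1)$ gaps of $\mathcal T$ meet $[n]$, and therefore $\|D^\top\bar U\|^2\le C(s+1)\log(eh)$.

Within a gap, the points with $2^l\le\delta_k<2^{l+1}$ split into $O(1)$ intervals of length at most $\max\{1,2^{l-1}\}$. On these intervals $a\ge(2^{l-1})^{r-1/2}$. The points of $\mathcal T$ are taken as singletons. Hence $N_\gamma(a)\le C(s+1)\log(eh)$, which proves (i).

(ii) Fix a smooth $\beta:\R\to[0,1]$ with $\beta(0)=0$, $\beta(z)\ge z^2$ for $|z|\le1/2$, and $\beta(z)=1$ for $|z|\ge1/2$. Put
\[
b(k)=\lambda\prod_{i=1}^s\beta\Big(\frac{k-t_i}{\alpha h}\Big).
\]
At most one factor differs from $1$ at any point. So $|\nabla^mb|\le C\lambda h^{-m}$, and \eqref{eq:leibniz} gives $\|D^\top\bar U\|^2\le Cn/h=C(s+1)$.

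Cut $[n]$ into $O(s+1)$ intervals of length at most $\max\{1,\alpha h/4\}$, and break those shorter than $r$ into singletons. Let $J$ be one of the remaining intervals. Let $z_1$ be a point of $J$ nearest to $\{t_1,\dots,t_s\}$, and let $z_2\in J$ be adjacent to $z_1$. Choose the other $r-3$ nodes arbitrarily. The $t_i$ are at least $\alpha h$ apart, so each $k\in J$ is at distance at least $|k-z_1|$ from all of them. For integers $k$ we have $|k-z_1||k-z_2|\le2(k-z_1)^2$. Therefore
\[
a_k\ge2h^{r-5/2}(k-z_1)^2\ge|J|^{1/2}\prod_{l=1}^{r-1}|k-z_l| .
\]
Thus $J$ is a cell, and $N_\gamma(a)\le C(s+1)$. \qed

\end{document}
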